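\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\DeclareMathOperator{\arccot}{arccot}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Gb}{\overline{\Gamma}}

\begin{document}
\title[The numerical criterion for the supercritical dHYM equation]{A short proof of the numerical criterion for the supercritical deformed Hermitian Yang--Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ballal's theorem that the twisted supercritical deformed Hermitian Yang--Mills equation on a projective manifold is solvable when the expected intersection numbers are positive. We start from Chen's existence theorem for classes containing a pointwise subsolution. The proof uses no concentration of mass, no cone condition for currents, no Lelong numbers and no patching of local regularizations. A separation argument in $L^1$ and one explicit integral take their place. The argument also gives the criterion of Chu, Lee and Takahashi along linear test families on compact K\"ahler manifolds.
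\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,\chi)$ is a compact connected K\"ahler manifold of dimension $n\ge1$, and $\omega_0$ is a smooth closed real $(1,1)$-form on it. We write $[\omega_0]$ for the set of forms $\omega_0+\ddb\phi$ with $\phi$ smooth. If a real $(1,1)$-form $\omega$ has eigenvalues $\lambda_1\le\dots\le\lambda_n$ relative to $\chi$, we call $\theta_i=\arccot\lambda_i\in(0,\pi)$ its \emph{angles} and put
\[
Q_\chi(\omega)=\theta_1+\dots+\theta_n,\qquad P_\chi(\omega)=\theta_1+\dots+\theta_{n-1}.
\]
The supercritical deformed Hermitian Yang--Mills (dHYM) equation is $Q_\chi(\omega)=\theta$, for $\omega\in[\omega_0]$ and a constant $\theta\in(0,\pi)$. For $\theta\le\Theta<\pi$, set
\begin{gather*}
\Gamma_{\chi,\theta}=\{P_\chi<\theta\},\qquad
\Gamma_{\chi,\theta,\Theta}=\{P_\chi<\theta,\ Q_\chi<\Theta\},\\
G^k_\theta(\omega,\chi)=\Re(\omega+\sqrt{-1}\chi)^k-\cot(\theta)\,\Im(\omega+\sqrt{-1}\chi)^k .
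\end{gather*}
In particular $\Gamma_{\chi,\theta,\theta}=\{Q_\chi<\theta\}$. A form on $M$ belongs to one of these sets if it does so at every point. The \emph{twisted} dHYM equation is
\begin{equation}\label{eq:twisted}
G^n_\theta(\omega,\chi)=f\chi^n,\qquad\omega\in[\omega_0],
\end{equation}
where $f$ is a smooth function satisfying
\begin{equation}\label{eq:int}
\int_Mf\chi^n=\int_MG^n_\theta(\omega_0,\chi)\ge0 .
\end{equation}
On $\Gamma_{\chi,\theta,\Theta}$, the case $f=0$ is the dHYM equation. Following the work of Collins, Jacob and Yau \cite{cjy}, Chen solved \eqref{eq:twisted} under a pointwise hypothesis.

\begin{prop}[{\cite[Proposition~5.5]{chen}}]\label{prop:chen}
For $0<\theta<\Theta<\pi$ there is $\epsilon=\epsilon(n,\theta,\Theta)>0$ with the following property. Let $\omega_0\in\Gamma_{\chi,\theta,\Theta}$ and let $f$ satisfy \eqref{eq:int}. If $n\ge4$ and $f>-\epsilon$, or if $n\le3$ and $f$ is constant, then \eqref{eq:twisted} has a solution in $\Gamma_{\chi,\theta,\Theta}$.
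\end{prop}

We deduce from this proposition the main results of Ballal \cite{ballal}. The first removes the restriction in low dimensions.

\begin{thm}[{\cite[Theorem~1]{ballal}}]\label{thm:pde}
For $0<\theta<\Theta<\pi$ there is $\epsilon=\epsilon(n,\theta,\Theta)>0$ such that, if $\omega_0\in\Gamma_{\chi,\theta}$ and $f>-\epsilon$ satisfies \eqref{eq:int}, then \eqref{eq:twisted} has a solution in $\Gamma_{\chi,\theta,\Theta}$.
\end{thm}

The choice $\Theta=(\theta+\pi)/2$ gives a solution in $\Gamma_{\chi,\theta}$ with $\epsilon$ depending only on $n$ and $\theta$.

It was conjectured in \cite{cjy} that the pointwise hypothesis can be replaced by inequalities between intersection numbers, as in the Demailly--P\u aun theorem \cite{dp}. Chen \cite{chen} proved a version with uniform inequalities along a family of classes. Chu, Lee and Takahashi \cite{clt} removed the uniformity by the method of Song \cite{song}, which settled the conjecture for projective manifolds. Ballal, using the method of Datar and Pingali \cite{datpin}, obtained the following form of the criterion. It is our main subject.

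\begin{thm}[{\cite[Theorem~2]{ballal}}]\label{thm:main}
Let $M$ be projective and $\theta\in(0,\pi)$. Suppose that
\begin{equation}\label{eq:num}
\int_MG^n_\theta(\omega_0,\chi)\ge0\qquad\text{and}\qquad\int_VG^k_\theta(\omega_0,\chi)>0
\end{equation}
for all irreducible subvarieties $V\subset M$ of dimension $k$, $0<k<n$. Then for each $\Theta\in(\theta,\pi)$ the class $[\omega_0]$ meets $\Gamma_{\chi,\theta,\Theta}$. In particular it meets $\Gamma_{\chi,\theta}$.
\end{thm}

\begin{coro}[{\cite[Corollary~1]{ballal}}]\label{cor}
Under the hypotheses of Theorem~\ref{thm:main}, equation \eqref{eq:twisted} has a solution in $\Gamma_{\chi,\theta,\Theta}$ for every $f>-\epsilon(n,\theta,\Theta)$ satisfying \eqref{eq:int}.
\end{coro}

The proofs in \cite{chen,clt,ballal}, and those of the more general criteria in \cite{cnx,flzz}, share a plan. Concentration of mass produces a current satisfying a strict cone condition in a weak sense. Its local potentials are then regularized and patched together in the manner of \cite{bk}, with errors controlled by Lelong numbers. The proof closest to ours is that of Fu, Li, Zhang and Zhang \cite{flzz}. Following Tosatti \cite{tosatti}, they concentrate mass on a set of measure zero and apply a duality theorem for currents with constrained absolutely continuous part, before regularizing and gluing. For the $J$-equation, Liu \cite{liu} has a related duality theorem and a regularization by Bergman kernels.

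Our proof never imposes a cone condition on anything but a smooth form. It has three steps.
\begin{enumerate}
\item The Hahn--Banach theorem, applied to a convex set of \emph{functions} in $L^1$, gives smooth forms that lie a definite distance inside the cone outside sets of arbitrarily small measure (Proposition~\ref{prop:gain}).
\item Let $\varphi$ be a limit of their potentials, and embed $M$ smoothly in a Euclidean space. For a suitable $m$, the globally defined smooth functions
\[
u_\delta(x)=\frac1m\log\int_M\frac{e^{m\varphi(y)}}{(|x-y|^2+\delta)^{2n}}\,\chi^n(y)
\]
are strict subsolutions wherever they exceed a fixed constant. As $\delta\to0$ they tend to $+\infty$ off a proper analytic set (Lemma~\ref{lem:reg}).
\item We apply this on resolutions of subvarieties and argue by Noetherian induction. The inductive step takes one maximum of two smooth functions (Proposition~\ref{prop:closed}).
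\end{enumerate}
Unlike \cite{ballal}, we do not assume Chen's uniform numerical criterion. We also need none of the three-dimensional a priori estimates of \cite{ballal}: taking a product with a torus reduces the twisted equation in dimension $n\le3$ to Proposition~\ref{prop:chen}. (Those estimates give, in addition, an explicit value of $\epsilon$, which we do not recover.) Besides Proposition~\ref{prop:chen} and textbook facts, we quote the convexity of the cones, the H\"ormander--Bombieri theorem, resolution of singularities, and the existence of functions with logarithmic poles along an analytic set. Each is stated where it is used.

Several ideas are borrowed. Step (1) is a scalar version of the argument of Chiose \cite{chiose} and Popovici \cite{popovici}, who combine Lamari's duality \cite{lamari} with an equation whose right side is built from the dual object; the use of the Cauchy--Schwarz inequality is Popovici's. Lemma~\ref{lem:depth} and its proof are adapted from \cite[Section~2]{flzz}. The induction in step (3) follows \cite{dp}, and perturbations on the resolution like ours occur in \cite{song,clt,ballal}. Step (2) is in the spirit of the attenuation of singularities in \cite{dem,kis}, but we do not know an earlier use of this formula. It is the main source of the simplification.

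\section{The cone conditions}

This section is linear algebra on one $n$-dimensional Hermitian space. Fix $0<\theta\le\Theta<\pi$, and abbreviate $\Gamma=\Gamma_{\chi,\theta,\Theta}$ and $G^k(\omega)=G^k_\theta(\omega,\chi)$, with $G^0=1$. Every $\omega\in\Gamma$ satisfies $\omega>\cot(\Theta)\chi$. The binomial theorem gives
\begin{equation}\label{eq:binom}
G^k(\omega+\eta)=\sum_{r=0}^k\binom kr G^{k-r}(\omega)\wedge\eta^r .
\end{equation}
Diagonalize $\chi=\sum e_i$ and $\omega=\sum\lambda_ie_i$, where $e_i=\sqrt{-1}\,dz^i\wedge d\bar z^i$. Since $\lambda_i+\sqrt{-1}=e^{\sqrt{-1}\theta_i}/\sin\theta_i$, we have
\begin{equation}\label{eq:diag}
G^k(\omega)=k!\sum_{|I|=k}\frac{\sin(\theta-\sum_{i\in I}\theta_i)}{\sin\theta\,\prod_{i\in I}\sin\theta_i}\bigwedge_{i\in I}e_i,
\qquad
\frac{G^n(\omega)}{\chi^n}=\frac{\sin(\theta-Q_\chi(\omega))}{\sin\theta\,\prod_i\sin\theta_i}.
\end{equation}
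Hence, if $\omega\in\Gamma_{\chi,\theta}$ and $k<n$, all the coefficients in this expression for $G^k(\omega)$ are positive. If $Q_\chi(\omega)<\pi$, then $G^n(\omega)$ has the sign of $\theta-Q_\chi(\omega)$.

The next lemma collects standard facts; compare \cite[Section~2]{clt} and \cite[Section~2]{ballal}. The angles of a restriction $\omega|_W$ are always taken relative to $\chi|_W$.

\begin{lem}\label{lem:cone}
\leavevmode
\begin{enumerate}
\item[(a)] $\Gamma$ is open, convex, and stable under adding semipositive forms. The sum of an element of $\Gb$ and a positive form lies in $\Gamma$.
\item[(b)] For a complex subspace $W$ we have $Q_\chi(\omega|_W)\le Q_\chi(\omega)$. If $W$ is proper, then $Q_\chi(\omega|_W)\le P_\chi(\omega)$.
\item[(c)] If $q\ge0$ has kernel $W$ and $Q_\chi(\omega|_W)<\theta$, then $Q_\chi(\omega+Cq)<\theta$ for large $C$.
\item[(d)] If $\chi'\ge\chi$ and $Q_{\chi'}(\omega)<\theta$, then $Q_\chi\big(\omega-\cot(\theta)(\chi'-\chi)\big)<\theta$.
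\item[(e)] For $\sigma>0$ there is $a=a(n,\theta,\Theta,\sigma)>1$ such that $\Gb+\sigma\chi\subset\Gamma_{\chi',\theta,\Theta}$ whenever $a^{-1}\chi\le\chi'\le a\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\{Q_\chi<\pi\}$ is convex \cite{yuan}, and $\cot Q_\chi$ and (for $n\ge2$) $\cot P_\chi$ are concave on it \cite[Proposition~2.2]{clt}. So $\Gamma$ is convex. The rest of (a), and (b), follow from the min-max principle.

(c) Let $s>0$. Estimating the off-diagonal block by the Cauchy--Schwarz inequality, we get $\omega+Cq\ge(\omega-s\chi)|_W\oplus s^{-1}\chi|_{W^\perp}$ for large $C$. The angle sum of the right side tends to $Q_\chi(\omega|_W)$ as $s\to0$.

(d) The form $\omega-\cot(\theta)\chi'$ is positive, so its eigenvalues relative to $\chi$ are at least those relative to $\chi'$. Add $\cot\theta$ to both lists.

(e) Adding $\sigma\chi$ replaces each angle $t$ by $F(t)=\arccot(\cot t+\sigma)<t$. With $F(0)=0$, the map $F$ is continuous on $[0,\Theta]$. It therefore sends the compact set of angle vectors in $[0,\Theta]^n$ with $P\le\theta$, $Q\le\Theta$ to a compact set on which $P<\theta$, $Q<\Theta$. Passing from $\chi$ to $\chi'$ multiplies each eigenvalue by a factor in $[a^{-1},a]$, by min-max. This moves each angle by at most $\frac12\log a$, because $|\frac{d}{ds}\arccot(e^s\lambda)|\le\frac12$. Take $a$ close to $1$.
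\end{proof}

The value of $G^n$ bounds the distance to the boundary of the cone from below.

\begin{lem}\label{lem:depth}
Let $0\le c\le\sin(\Theta-\theta)/\sin\theta$, $\omega\in\Gamma$ and $\kappa>0$. Then
\[
\omega-\tau\kappa\in\Gb,\qquad\text{where}\quad\tau=\frac{G^n(\omega)+c\chi^n}{nG^{n-1}(\omega)\wedge\kappa}.
\]
\end{lem}

\begin{proof}
On $\partial\Gamma$, either $Q_\chi=\Theta$, or $P_\chi=\theta$ and so $\theta-Q_\chi=-\theta_n$. By \eqref{eq:diag}, $G^n/\chi^n$ is at most $-\sin(\Theta-\theta)/\sin\theta$ in the first case and at most $-1/\sin\theta$ in the second. Thus the function $h(t)=G^n(\omega-t\kappa)/\chi^n+c$ satisfies $h(t_*)\le0$ at the time $t_*\in(0,\infty)$ when $\omega-t\kappa$ leaves $\Gamma$. On $[0,t_*)$ we have $h''\chi^n=n(n-1)G^{n-2}(\omega-t\kappa)\wedge\kappa^2\ge0$ (for $n=1$, $h$ is affine). Hence $h(0)+t_*h'(0)\le0$, which says that $\tau\le t_*$.
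\end{proof}

\section{The twisted dHYM equation and a gain of positivity}

We keep the abbreviations $\Gamma$ and $G^k$, and continue to allow $\Theta=\theta$. First we extend Proposition~\ref{prop:chen} to all dimensions.

\begin{prop}\label{prop:pde}
There is a constant $c=c(n,\theta,\Theta)\in[0,\sin(\Theta-\theta)/\sin\theta]$, positive when $\Theta>\theta$, with the following property. If $[\omega_0]$ meets $\Gamma$ and $f>-c$ satisfies \eqref{eq:int}, then \eqref{eq:twisted} has a solution in $\Gamma$.
\end{prop}

\begin{proof}
The case $\Theta=\theta$, $c=0$ follows from the case of any larger $\Theta$, because $f>0$ forces $Q_\chi<\theta$ by \eqref{eq:diag}. We may always decrease $c$. So by Proposition~\ref{prop:chen} it remains to find some $c>0$ when $\Theta>\theta$ and $n\le3$. After solving the equation with constant right side, we may assume $Q_\chi(\omega_0)\le\theta$.

Let $(T,\chi_T)$ be a flat complex torus of dimension $3$. Put $a=(\pi-\Theta)/4$, $\hat\theta=\theta+3a$ and $\hat\Theta=\Theta+3a<\pi$. On $M\times T$ let $\hat\chi=\chi+\chi_T$ and $\hat\Gamma=\Gamma_{\hat\chi,\hat\theta,\hat\Theta}$. For a form $\omega$ on $M$, the form $\hat\omega=\omega+\cot(a)\chi_T$ has angles $\theta_1,\dots,\theta_n,a,a,a$. Therefore $\hat\omega_0\in\hat\Gamma$, and $\hat\omega\in\hat\Gamma$ implies $\omega\in\Gamma$. By \eqref{eq:diag},
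\[
\frac{G^{n+3}_{\hat\theta}(\hat\omega,\hat\chi)}{\hat\chi^{n+3}}=b\,\frac{G^n(\omega)}{\chi^n},\qquad b=\frac{\sin\theta}{\sin\hat\theta\,\sin^3a}>0 .
\]
In particular $bf$ satisfies \eqref{eq:int} on $M\times T$. If $bf>-\epsilon(n+3,\hat\theta,\hat\Theta)$, then Proposition~\ref{prop:chen} gives a solution $\hat\omega_0+\ddb\Phi\in\hat\Gamma$ with twisting function $bf$.

Any translate $\Phi'$ of $\Phi$ along $T$ gives another solution. The segment $(\xi_s)_{0\le s\le1}$ joining the two solutions lies in $\hat\Gamma$, and subtracting the equations gives
\[
\Big(\int_0^1G^{n+2}_{\hat\theta}(\xi_s,\hat\chi)\,ds\Big)\wedge\ddb(\Phi-\Phi')=0 .
\]
This linear equation is elliptic by \eqref{eq:diag}, so $\Phi-\Phi'$ is constant by the strong maximum principle. The constant is zero because $\sup\Phi=\sup\Phi'$. Thus $\Phi$ is a function on $M$, and $\omega_0+\ddb\Phi$ is the required solution.
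\end{proof}

From now on $c$ denotes this constant. The next result replaces concentration of mass.

\begin{prop}\label{prop:gain}
Suppose that $[\omega_0]$ meets $\Gamma$ and $\int_MG^n(\omega_0)>0$. Let $\kappa$ be a K\"ahler form, and define the positive numbers
\[
A=\int_M\big(G^n(\omega_0)+c\chi^n\big),\qquad B=n\int_MG^{n-1}(\omega_0)\wedge\kappa .
\]
Then there are forms $\omega_j\in[\omega_0]\cap\Gamma$ and smooth functions $\tau_j$ such that $\omega_j-\tau_j\kappa\in\Gb$ and $\tau_j\to A/B$ in $L^1(M)$.
\end{prop}

\begin{proof}
Functions will be integrated against $\chi^n$. Let $\mathcal T$ be the set of smooth functions $\tau$ such that $\omega-\tau\kappa\in\Gb$ for some $\omega\in[\omega_0]\cap\Gamma$. By Lemma~\ref{lem:cone}(a), $\mathcal T$ is convex and contains every smooth $\tau\le0$. Suppose that the constant $A/B$ is not in its $L^1$-closure. By the Hahn--Banach theorem there is $w\in L^\infty(M)$ with
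\[
\Lambda:=\sup_{\tau\in\mathcal T}\int\tau w<\frac AB\int w .
\]
Testing with $\tau\le0$ shows that $w\ge0$ and $\int w>0$. Scale $w$ so that $\int w=A$. Then $B\Lambda<A^2$.

Let $g>0$ be smooth with $\int g=A$. Proposition~\ref{prop:pde}, with $f=g-c$, gives $\omega\in[\omega_0]\cap\Gamma$ such that $G^n(\omega)+c\chi^n=g\chi^n$. The positive function $b=nG^{n-1}(\omega)\wedge\kappa/\chi^n$ has integral $B$, and $g/b\in\mathcal T$ by Lemma~\ref{lem:depth}. Hence
\[
\Big(\int\sqrt{gw}\Big)^2\le\int b\,\int\frac gb\,w\le B\Lambda .
\]
Let $g\to w$ in $L^1$ through such functions. Then $\sqrt g\to\sqrt w$ in $L^2$, and we obtain $A^2\le B\Lambda$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the regularization lemma. It uses two classical facts. The first is the H\"ormander--Bombieri theorem (\cite{bombieri}, \cite[Section~4.4]{hormander}): if $\psi\not\equiv-\infty$ is plurisubharmonic on a ball, then the points near which $e^{-\psi}$ is not integrable form a proper closed analytic subset. The second concerns a family of functions $v_h(x)$, smooth in $(x,h)$, and a finite positive measure $\nu\ne0$ of compact support. At each point $x$,
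\begin{equation}\label{eq:logsum}
\ddb\log\int e^{v_h}\,d\nu(h)\ \ge\ \int\ddb v_h\,d\mu(h),\qquad
d\mu(h)=\frac{e^{v_h(x)}\,d\nu(h)}{\int e^{v_{h'}(x)}\,d\nu(h')} .
\end{equation}
Indeed, the difference of the two sides is $\int\sqrt{-1}\,\xi_h\wedge\bar\xi_h\,d\mu(h)$, where $\xi_h$ is $\partial v_h$ minus its $\mu$-average.

\begin{lem}\label{lem:reg}
In the situation of Proposition~\ref{prop:gain}, let $0<\beta<A/B$. There are a proper analytic subset $E\subset M$ and functions $u_\delta\in C^\infty(M)$, $0<\delta\le1$, such that
\begin{enumerate}
\item[(i)] at each point of $M\setminus E$, $u_\delta$ increases to $+\infty$ as $\delta$ decreases to $0$;
\item[(ii)] $\omega_0-\beta\kappa+\ddb u_\delta\in\Gamma$ on $\{u_\delta>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\beta_0=A/B$, $\sigma=(\beta_0-\beta)/4$ and $\alpha=\omega_0-\beta_0\kappa$. Write the forms of Proposition~\ref{prop:gain} as $\omega_j=\omega_0+\ddb\varphi_j$ with $\sup\varphi_j=0$. Then
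\begin{equation}\label{eq:approx}
\alpha+\ddb\varphi_j+R_j\in\Gb,\qquad R_j:=(\beta_0-\tau_j)\kappa\longrightarrow0\ \text{ in }L^1 .
\end{equation}
Since $\omega_j>\cot(\Theta)\chi$, we may pass to a subsequence along which $\varphi_j$ converges in $L^1$ to a quasi-plurisubharmonic function $\varphi\le0$.

\smallskip
\emph{Definition of $u_\delta$.} Fix finitely many holomorphic charts onto $\{|z|<3\}$ whose unit balls cover $M$. In a chart we identify $(1,1)$-forms with Hermitian matrices and write $\Gamma(x)$ for the cone at $x$. By Lemma~\ref{lem:cone}(a),(e) and the uniform continuity of $\chi$ and $\alpha$, there is $r\in(0,1)$ such that for $|x|\le1$, $|h|\le r$ and every Hermitian matrix $H$,
\begin{equation}\label{eq:move}
\alpha(x+h)+H\in\Gb(x+h)\quad\Longrightarrow\quad\alpha(x)+2\sigma\kappa(x)+H\in\Gamma(x).
\end{equation}
Choose a smooth embedding $\iota:M\to\mathbb R^N$ and put $D(x,y)=|\iota(x)-\iota(y)|^2$. In a chart let $e^{F}$ be the Lebesgue density of $\chi^n$, and set
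\[
L_h(x)=F(x+h)-2n\log\big(D(x,x+h)+\delta\big),\qquad|x|\le1,\ |h|\le r .
\]
The map $x\mapsto\iota(x+h)-\iota(x)$ has $C^2$ norm $O(|h|)$. So the function $x\mapsto D(x,x+h)$ has $C^2$ norm $O(|h|^2)$, while it is at least a fixed positive multiple of $|h|^2$. The second derivatives of $L_h$ are therefore bounded independently of $h$ and $\delta$. Fix $m>0$ so large that, in all the charts and for all $h$ and $\delta$,
\begin{equation}\label{eq:kernel}
\tfrac1m\ddb L_h\ge-\sigma\kappa .
\end{equation}
Define smooth functions on $M$ by
\[
u_\delta(x)=\frac1m\log\int_M\frac{e^{m\varphi(y)}}{(D(x,y)+\delta)^{2n}}\,\chi^n(y).
\]
We prove (i), and we prove (ii) on $\{u_\delta>C_0\}$ for some $C_0$ independent of $\delta$. Subtracting $C_0$ then gives the lemma.

\smallskip
\emph{Proof of} (i). Let $E$ be the set of points near which $e^{-m\varphi}$ is not integrable. It is a proper analytic subset by the H\"ormander--Bombieri theorem. If $x\notin E$, then $e^{-m\varphi}$ is integrable on a neighborhood $U$ of $x$, and by the Cauchy--Schwarz inequality
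\[
\Big(\int_U\frac{\chi^n(y)}{(D(x,y)+\delta)^{n}}\Big)^2\le e^{mu_\delta(x)}\int_Ue^{-m\varphi}\chi^n .
\]
The left side tends to $+\infty$ as $\delta\to0$, because $|h|^{-2n}$ is not integrable near $0\in\mathbb C^n$. Monotonicity in $\delta$ is clear.

\smallskip
\emph{Proof of} (ii). We work on the unit ball of one chart. Let $0\le\zeta\le1$ be a smooth function supported in $\{|h|<r\}$ and equal to $1$ near $0$. Inserting $\zeta(y-x)$ and $1-\zeta(y-x)$ in the integral gives $e^{mu_\delta}=I+J$, where
\[
I(x)=\int e^{m\varphi(x+h)+L_h(x)}\zeta(h)\,dh .
\]
Fix $\delta$, and let $I_j$ be the same integral with $\varphi_j$ in place of $\varphi$. By \eqref{eq:logsum} and \eqref{eq:kernel},
\[
\tfrac1m\ddb\log I_j(x)+\sigma\kappa(x)\ge\int(\ddb\varphi_j)(x+h)\,d\mu_j(h),
\]
where $d\mu_j=I_j(x)^{-1}e^{m\varphi_j(x+h)+L_h(x)}\zeta(h)\,dh$ is a probability measure. By \eqref{eq:approx}, we may apply \eqref{eq:move} with $H=(\ddb\varphi_j+R_j)(x+h)$. Averaging over $h$ and using Lemma~\ref{lem:cone}(a), we get
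\[
\Big(\alpha+3\sigma\kappa+\tfrac1m\ddb\log I_j\Big)(x)+\int R_j(x+h)\,d\mu_j(h)\in\Gb(x).
\]
Let $j\to\infty$. In the variable $y=x+h$, the function $I_j$ is the integral of $e^{m\varphi_j(y)}$ against a fixed smooth kernel, and $e^{m\varphi_j}\to e^{m\varphi}$ in $L^1$. So $I_j\to I>0$ in $C^2$. Since $\varphi_j\le0$, the densities of the $\mu_j$ are bounded independently of $j$, and the integral of $R_j$ tends to $0$. Thus, for every $\delta$,
\begin{equation}\label{eq:near}
\alpha+3\sigma\kappa+\tfrac1m\ddb\log I\in\Gb .
\end{equation}

In the integral defining $J$, the point $y$ stays a fixed distance from $x$. Hence $J$ is bounded in $C^2$, and bounded below by a positive constant, uniformly in $\delta\in(0,1]$. So there is $C_1>0$, independent of $\delta$, with
\begin{equation}\label{eq:far}
\alpha+(3\sigma+C_1)\kappa+\tfrac1m\ddb\log J\in\Gb .
\end{equation}
Put $p=J/(I+J)=Je^{-mu_\delta}$. For a sum of two terms, \eqref{eq:logsum} reads
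\[
m\,\ddb u_\delta\ge(1-p)\,\ddb\log I+p\,\ddb\log J .
\]
Together with \eqref{eq:near} and \eqref{eq:far}, this gives $\alpha+(3\sigma+pC_1)\kappa+\ddb u_\delta\in\Gb$. As $J$ is uniformly bounded, there is $C_0$, independent of $\delta$ and of the chart, such that $pC_1<\sigma$ wherever $u_\delta>C_0$. At such points $\alpha+4\sigma\kappa+\ddb u_\delta\in\Gamma$. Since $\alpha+4\sigma\kappa=\omega_0-\beta\kappa$, this is the claim.
\end{proof}

We now prove the closedness step of a continuity argument in the class of $\omega_0$.

\begin{prop}\label{prop:closed}
Let $\theta<\Theta<\pi$ and let $\eta$ be a K\"ahler form. Suppose that \eqref{eq:num} holds, and that for every $t>0$ there is $\omega_t\in[\omega_0+t\eta]$ with $Q_\chi(\omega_t)<\theta$. Then $[\omega_0]$ meets $\Gamma=\Gamma_{\chi,\theta,\Theta}$.
\end{prop}

\begin{proof}
Let $V\subset M$ be an irreducible analytic subset of dimension $k\ge1$. On its regular part, put $\Gamma_V=\Gamma_{\chi|_V,\theta,\theta}$ if $V\ne M$, and put $\Gamma_M=\Gamma$. By Lemma~\ref{lem:cone}(b), forms in $\Gamma$ restrict to forms in $\Gamma_V$.

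\smallskip
\emph{Step 1. There are a proper analytic subset $S\subset V$ containing $V_{\rm sing}$, a number $\gamma>0$, and bounded smooth functions $u_\delta$ on $V\setminus S$, increasing pointwise to $+\infty$ as $\delta\downarrow0$, such that}
\begin{equation}\label{eq:barrier}
(\omega_0-\gamma\chi)|_V+\ddb u_\delta\in\Gamma_V\qquad\text{on }\{u_\delta>0\}.
\end{equation}

Suppose first that $V\neq M$. By embedded resolution of singularities \cite{bm}, there is a holomorphic map $\pi:X\to V$ from a compact connected K\"ahler manifold which is an isomorphism over the complement of a proper analytic subset $S_0\supset V_{\rm sing}$. Take a K\"ahler form $\kappa\ge\pi^*(\chi+\eta)$ on $X$. For each $t>0$ choose $s\in(0,t]$ so small that $\max_MQ_\chi(\omega_t)+k\arccot(1/s)<\theta$, and put
\[
\alpha_t=\pi^*(\omega_0+t\eta)+s\kappa,\qquad\chi_t=\pi^*\chi+s^2\kappa .
\]
The pair $(\pi^*\omega_t+s\kappa,\chi_t)$ is the restriction to the graph of $\pi$ of the pair $(\omega_t\oplus s\kappa,\ \chi\oplus s^2\kappa)$ on $M\times X$. The latter has angle sum $Q_\chi(\omega_t)+k\arccot(1/s)<\theta$. So $[\alpha_t]$ meets $\Gamma_{\chi_t,\theta,\theta}$ by Lemma~\ref{lem:cone}(b), and Proposition~\ref{prop:gain} applies to this class and cone on $(X,\chi_t)$.

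As $t\to0$, the corresponding number $A_t$ tends to $\int_VG^k_\theta(\omega_0,\chi)>0$, and $B_t>0$ stays bounded. Fix $\gamma>0$ with $2\gamma<A_t/B_t$ for all small $t$. Then fix such a $t$ with $t+s+s^2|\cot\theta|\le\gamma$. Lemma~\ref{lem:reg}, with $\beta=2\gamma$, gives $E\subsetneq X$ and $u_\delta\in C^\infty(X)$. The set $S=S_0\cup\pi(E)$ is analytic by Remmert's theorem and has dimension less than $k$. Identify $V\setminus S$ with its preimage in $X$. At its points where $u_\delta>0$, Lemma~\ref{lem:cone}(d) gives
\[
\alpha_t-(2\gamma+s^2\cot\theta)\kappa+\ddb u_\delta\in\Gamma_V .
\]
Since $\alpha_t-(2\gamma+s^2\cot\theta)\kappa\le\pi^*(\omega_0-\gamma\chi)$, we obtain \eqref{eq:barrier}.

If $V=M$, argue in the same way with $\pi=\mathrm{id}$, $s=0$ and the cone $\Gamma$. Here $\int_MG^n(\omega_t)>0$, and $A_t\ge c\int_M\chi^n$ is bounded away from zero because $\Theta>\theta$.

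\smallskip
\emph{Step 2. Induction.} Call a closed analytic subset $Z\subset M$ \emph{good} if there is $\phi\in C^\infty(M)$ with $\omega_0+\ddb\phi\in\Gamma$ at every point of $Z$. Finite sets are good, and we must show that $M$ is good. Suppose it is not. Descending chains of analytic subsets of a compact manifold are stationary, so there is a minimal $Z$ that is not good.

Let $V$ be an irreducible component of $Z$ of positive dimension, and take $S,\gamma,u_\delta$ from Step~1. Let $Y$ be the union of $S$ and the other components of $Z$. Then $Y\subsetneq Z$, so $Y$ is good. Choose $\phi\in C^\infty(M)$ with $\phi\ge1$ and $\omega_0+\ddb\phi\in\Gamma$ on an open set $U\supset Y$.

There is a smooth function $\ell\le0$ on $M\setminus Y$ which tends to $-\infty$ along $Y$ and satisfies $\ddb\ell\ge-C\chi$ for some $C$ \cite[Lemma~2.1]{dp}. (On a projective manifold, take the logarithm of the sum of the squared norms of sections cutting out $Y$. If $Y$ is empty, take $\ell=0$.) After scaling, $\ddb\ell\ge-\gamma\chi$. The set $V\setminus U$ is a compact subset of $V\setminus Y$, and $u_\delta$ increases to $+\infty$ on it. So we can fix $\delta$ such that
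\[
u_\delta+\ell>\phi+1\qquad\text{on }V\setminus U .
\]
Let $\rho$ be a smooth convex function on $\mathbb R$ with $\rho(t)=\max(t,0)$ for $|t|\ge1$. On the manifold $V\setminus Y$, consider the regularized maximum $v=\phi+\rho(u_\delta+\ell-\phi)$. It satisfies
\[
\ddb v\ge\rho'\,\ddb(u_\delta+\ell)+(1-\rho')\,\ddb\phi,\qquad0\le\rho'\le1 .
\]
Where $\rho'>0$ we have $u_\delta>\phi-1-\ell\ge0$, so $\omega_0|_V+\ddb(u_\delta+\ell)\in\Gamma_V$ by \eqref{eq:barrier}. Where $\rho'<1$ we are in $U$, so $(\omega_0+\ddb\phi)|_V\in\Gamma_V$. By Lemma~\ref{lem:cone}(a),
\begin{equation}\label{eq:tangent}
\omega_0|_V+\ddb v\in\Gamma_V\qquad\text{on }V\setminus Y .
\end{equation}
Since $u_\delta$ is bounded and $\ell\to-\infty$ along $Y$, the function $v-\phi$ has compact support in $V\setminus Y$, which is a closed submanifold of $M\setminus Y$. Hence $v$ extends to a smooth function on $M$ equal to $\phi$ near $Y$. If $V=M$, this shows that $Z=M$ is good, a contradiction.

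If $V\ne M$, it remains to add positivity in the normal directions. Take a finite partition of unity $(\zeta_a)$ on $M$, and generators $(g_{ab})_b$ of the ideal sheaf of $Z$ near the support of $\zeta_a$. Put $\psi=\sum_{a,b}\zeta_a|g_{ab}|^2$. At a point $x\in Z$,
\[
\ddb\psi=\sum_{a,b}\zeta_a\sqrt{-1}\,dg_{ab}\wedge d\bar g_{ab}\ge0,
\]
and this form has kernel $T_xV$ if $x\in Z\setminus Y=V\setminus Y$. So the relatively open sets
\[
Z_C=\{x\in Z:\ \omega_0+\ddb(v+C\psi)\in\Gamma\text{ at }x\},\qquad C\ge0,
\]
increase with $C$ and contain $Y$. They exhaust $Z$, by \eqref{eq:tangent} and Lemma~\ref{lem:cone}(c). By compactness $Z_C=Z$ for some $C$. Thus $Z$ is good, again a contradiction.
\end{proof}

Projectivity has not been used so far, and we obtain a criterion on every compact K\"ahler manifold. When $\int_MG^n(\omega_0)=0$, it is the criterion of \cite{clt} for the test family $\omega_0+t\eta$.

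\begin{thm}\label{thm:kahler}
Let $0<\theta<\Theta<\pi$ and let $\eta$ be a K\"ahler form on $M$. If $\omega_0+t\eta$ satisfies \eqref{eq:num} for all $t\ge0$, then $[\omega_0]$ meets $\Gamma_{\chi,\theta,\Theta}$.
\end{thm}

\begin{proof}
The set of $t\in\mathbb R$ for which $[\omega_0+t\eta]$ meets $\Gamma$ is open, contains all large $t$, and is stable under increasing $t$. If it does not contain $0$, it equals $(t_0,\infty)$ for some $t_0\ge0$. The function $t\mapsto\int_MG^n(\omega_0+t\eta)$ is nonnegative at $t_0$. Its derivative $n\int_MG^{n-1}(\omega_0+t\eta)\wedge\eta$ is positive for $t>t_0$, as one sees by using a representative in $\Gamma$. So the function is positive for $t>t_0$. For such $t$, Proposition~\ref{prop:pde} with a constant $f>0$ gives a form in $[\omega_0+t\eta]$ with $Q_\chi<\theta$. Proposition~\ref{prop:closed} now shows that $[\omega_0+t_0\eta]$ meets $\Gamma$, a contradiction.
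\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{ballal}, embed $M$ in a projective space and let $\eta$ be a K\"ahler form in the hyperplane class. Let $V\subset M$ be irreducible of dimension $k\le n$, and let $1\le r\le k$. Then $\int_VG^{k-r}(\omega_0)\wedge\eta^r$ is the integral of $G^{k-r}(\omega_0)$ over the intersection of $V$ with $r$ general hyperplanes. This is a nonzero effective cycle of dimension $k-r<n$. The integral is therefore positive, by \eqref{eq:num} if $r<k$ and because $G^0=1$ if $r=k$. By \eqref{eq:binom}, $\omega_0+t\eta$ satisfies \eqref{eq:num} for all $t\ge0$, and Theorem~\ref{thm:kahler} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde} and Corollary~\ref{cor}]
Take $\epsilon=c(n,\theta,\Theta)$. By Proposition~\ref{prop:pde}, it suffices to show that $[\omega_0]$ meets $\Gamma_{\chi,\theta,\Theta}$. For the corollary this is Theorem~\ref{thm:main}. In Theorem~\ref{thm:pde}, we have $\omega_0+t\chi\in\Gamma_{\chi,\theta}$ for all $t\ge0$. By \eqref{eq:diag}, $G^k(\omega_0+t\chi)$ is positive on every complex $k$-plane for $k<n$. By \eqref{eq:binom} and \eqref{eq:int}, $\int_MG^n(\omega_0+t\chi)\ge0$. So Theorem~\ref{thm:kahler} applies with $\eta=\chi$.
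\end{proof}

\end{document}
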